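\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Counting independent transversals at the precise threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a graph of maximum degree at most $D$ whose vertices are split into $n$ parts of size $2D$. By a theorem of Haxell, $H$ has an independent transversal, whereas parts of size $2D-1$ may leave it with none. Buys, Kang and Ozeki conjectured that $H$ has at least $2D^n$ independent transversals, and the best general lower bound so far is about $(2D)^{n/2}$. We prove that there are at least $(D/500)^n$, which confirms the conjecture up to the constant in the base. We also obtain a counting form of the precise condition for bipartite covers due to Cambie, Haxell, Kang and Wdowinski. When $H$ is a disjoint union of complete bipartite graphs, as the extremal examples are, we prove the bound $D^n$, whose base is optimal.
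\end{abstract}

\section{Introduction}

How many independent transversals does a graph have at the exact point where it is first forced to have one? For perfect matchings in bipartite graphs, the corresponding question leads from Hall's theorem to permanent inequalities such as Schrijver's~\cite{Sch98}: a $k$-regular bipartite graph with $n$ vertices on each side has at least $(k/e)^n$ perfect matchings. We show that the basic existence theorem for independent transversals can be strengthened in the same way.

Throughout, $H$ is a finite simple graph whose vertex set $V$ is partitioned into $n\ge1$ nonempty \emph{parts} $V_1,\dots,V_n$. A \emph{transversal} is a set with exactly one vertex in each part, and it is an \emph{independent transversal (IT)} if it spans no edge. We write $\rho(H)$ for the proportion of the $\prod_i|V_i|$ transversals that are independent. When $H$ is a cover graph, the parts are the lists and the ITs are the colourings.

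The study of degree conditions for an IT goes back to Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES75}. Haxell~\cite{Hax95,Hax01} proved that an IT exists if $H$ has maximum degree at most $D$ and all parts have size at least $2D$. Szab\'o and Tardos~\cite{SzTa06} showed that $2D-1$ is not enough.

Cambie, Haxell, Kang and Wdowinski~\cite{CHKW24} refined both results for \emph{bipartite-covers}, that is, for bipartite graphs $H$ with sides $A_H$ and $B_H$ such that every part lies within one side. Say that such a cover has \emph{parameters} $(k_A,k_B,D_A,D_B)$, all positive integers, if the parts in $A_H$ (resp.~$B_H$) have size at least $k_A$ (resp.~$k_B$) and the vertices in $A_H$ (resp.~$B_H$) have degree at most $D_A$ (resp.~$D_B$). They proved that these parameters guarantee an IT if and only if
\begin{equation}\label{eq:precise}
\frac{D_A}{k_B}+\frac{D_B}{k_A}\le 1. \tag{$\ast$}
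\end{equation}

Just below these thresholds there may be no IT at all. The following conjecture predicts that at the threshold there is an abundance of them.

\begin{conj}[Buys, Kang and Ozeki~\cite{BKO25}]\label{conj:BKO}
If $H$ has maximum degree at most $D$ and all parts have size $2D$, then $H$ has at least $2D^n$ independent transversals.
\end{conj}

\noindent
The bound would be attained by a known cyclic example. Take $n\ge2$ disjoint copies of $K_{D,D}$, with sides $A_i$ and $B_i$, and let $V_i=A_i\cup B_{i-1}$ with indices modulo $n$. An IT that meets $A_i$ must meet $A_{i+1}$, so there are exactly $2D^n$ of them.

Wanless and Wood~\cite{WaWo22} proved that $\rho(H)\ge2^{-n}$ when the parts have size $4D$. At the threshold $2D$, a result of Tang and Zhao~\cite{TaZh25} gives $c_nD^n$ ITs, where $c_n>0$ depends on $n$ and $D$ is large in terms of $n$. Very recently, Cames van Batenburg, Haxell, Kang and Wdowinski~\cite{CvBHKW26} proved Conjecture~\ref{conj:BKO} for $n\le3$ and gave the first exponential bound valid for all $n$, namely
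\[
(2D)^{\left(1-\frac{1}{2D-1}\right)\frac n2}.
\]
For large $D$ this is roughly the square root of the conjectured value. Our main result determines the correct order of the base.

\begin{thm}\label{thm:main}
If $H$ has maximum degree at most $D\ge1$ and all parts have size at least $2D$, then $\rho(H)\ge1000^{-n}$. In particular, $H$ has at least $(D/500)^n$ independent transversals.
\end{thm}

\noindent
Thus, as the part size passes from $2D-1$ to $2D$, the guaranteed number of ITs jumps from zero to within a factor $C^n$ of the number of \emph{all} transversals, where $C$ is an absolute constant. A similar jump occurs at every point of the boundary of~\eqref{eq:precise}.

\begin{thm}\label{thm:bip}
Let $H$ be a bipartite-cover whose parameters satisfy~\eqref{eq:precise}, and let $\delta=\min\{D_A/k_B,\,D_B/k_A\}$. Then
\[
\rho(H)\ge\left(\frac{\delta}{500\ln(2/\delta)}\right)^n.
\]
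\end{thm}

Both theorems are cases of one weighted statement. Given weights $x=(x_v)_{v\in V}$, we write $x(U)=\sum_{v\in U}x_v$.

\begin{thm}\label{thm:weighted}
Let $0<\delta\le1$, and let $x$ be positive weights with $x(V_i)=1$ for all $i$. Suppose that
\[
x(N(u)\cup N(v))\le1 \text{ for every edge } uv
\qquad\text{and}\qquad
x(N(v))\le1-\delta \text{ for every vertex } v.
\]
If $R\ge1$ satisfies $\delta R\ge4\ln R+10$, then
\[
\sum_{T}\prod_{v\in T}x_v\ge(16R)^{-n},
\]
where the sum is over the independent transversals $T$ of $H$.
\end{thm}

\noindent
When $x(N(v))\le1/2$ for all $v$, Aharoni, Berger and Ziv~\cite{ABZ07} showed that $x$ is a convex combination of ITs. Theorem~\ref{thm:weighted} says that, under such a hypothesis, even independent sampling from $x$ succeeds with probability $e^{-O(n)}$.

We have not optimised the constants, and our method does not reach the conjectured base, so Conjecture~\ref{conj:BKO} itself remains open. We do obtain the exact base for the class of graphs that contains the cyclic example and the constructions of~\cite{SzTa06,CHKW24}.

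\begin{thm}\label{thm:sharp}
Suppose that every component of $H$ is a complete bipartite graph or a single vertex.
\begin{enumerate}[(i)]
\item If $H$ has maximum degree at most $D\ge1$ and all parts have size at least $2D$, then $\rho(H)\ge2^{-n}$. In particular, $H$ has at least $D^n$ independent transversals.
\item If $H$ is a bipartite-cover whose parameters satisfy~\eqref{eq:precise}, with $n_A$ parts in $A_H$ and $n_B$ parts in $B_H$, then $H$ has at least $D_B^{\,n_A}D_A^{\,n_B}$ independent transversals.
\end{enumerate}
\end{thm}

\noindent
By the cyclic example, part (i) is best possible up to a factor of $2$.

Let us describe the proof of Theorem~\ref{thm:main}. We order each part at random and look for an IT whose vertices come early. A fixed transversal is so lucky with probability at most $(C/D)^n$, so if some IT usually is, then there are many ITs. We cannot simply keep a bounded number of vertices from each part: in a long cyclic example this usually destroys every IT. Instead we ration the late vertices, at all scales at once.

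The topological proof of Haxell's theorem, due to Aharoni and Haxell~\cite{AhHa00} and Meshulam~\cite{Mes01,Mes03}, describes an obstruction as a small set of edges whose ends dominate some of the parts. Our main observation is that, in an obstruction to the rationed problem, each late vertex takes the place of a whole edge while dominating only half as much. An obstruction with many late vertices therefore leaves a large set undominated, and it is very unlikely that this set contains no early vertex. This supplies the room that is otherwise missing at the threshold.

Theorem~\ref{thm:sharp} is proved by a different argument, and takes the form of an entropy inequality in the spirit of those of Schrijver~\cite{Sch98} and Gurvits~\cite{Gur11} for permanents. It plays the trace of a covariance matrix against the dimension of a face of a polytope. To the best of our recollection, this device also appears in a 2026 preprint of OpenAI on the entropy of perfect matchings.

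\section{A sufficient condition}\label{sec:sufficient}

In this section, which is deterministic, we give a condition for the existence of an IT that uses the late vertices sparingly.

For $S\subseteq[n]$, put $V_S=\bigcup_{i\in S}V_i$. We write $N(X)$ for the set of vertices with a neighbour in $X$, and we say that $X$ \emph{dominates} $W$ if $W\subseteq N(X)$. The set of ends of the edges in a set $M$ is denoted by $V(M)$.

A \emph{complex} is a nonempty finite family of finite sets, called \emph{faces}, that is closed under taking subsets. For a complex $\cC$, let $\eta(\cC)$ be the least $m\ge0$ for which the reduced rational homology group $\widetilde H_{m-1}(\cC)$ is nonzero, and let $\eta(\cC)=\infty$ if there is no such $m$. Thus $\eta(\{\emptyset\})=0$. The complex of independent sets of a graph $G$ is denoted by $\cI(G)$. We use the homological form of the topological Hall theorem of Aharoni and Haxell~\cite{AhHa00}.

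\begin{thm}[Meshulam~\cite{Mes01}]\label{thm:hall}
Let $\cC$ be a complex of subsets of $V$. Suppose that, for every nonempty $S\subseteq[n]$, the complex $\cC[V_S]$ of faces contained in $V_S$ satisfies $\eta(\cC[V_S])\ge|S|$. Then some face of $\cC$ is a transversal.
\end{thm}

The next two lemmas are standard, and we include their short proofs.

\begin{lem}\label{lem:attach}
Let $\cC\subseteq\cC'$ and $\cL$ be complexes, and let $X$ be a set disjoint from every face of $\cL$, such that $\cC'\setminus\cC=\{X\cup Y:Y\in\cL\}$. Then
\[
\eta(\cC)\ge\min\{\eta(\cC'),\ \eta(\cL)+|X|-1\}.
\]
\end{lem}

\begin{proof}
The relative chain complex of the pair $(\cC',\cC)$ is the augmented chain complex of $\cL$, shifted by $|X|$. So for every $m\ge0$ there is an exact sequence
\[
\widetilde H_{m-|X|}(\cL)\longrightarrow\widetilde H_{m-1}(\cC)\longrightarrow\widetilde H_{m-1}(\cC').
\]
If the middle group is nonzero, then $\eta(\cC')\le m$ or $\eta(\cL)\le m-|X|+1$.
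\end{proof}

\begin{lem}[see~\cite{Mes03}]\label{lem:dom}
If $\eta(\cI(G))$ is finite, then $G$ has a set $M$ of at most $\eta(\cI(G))$ edges such that $V(M)$ dominates $V(G)$.
\end{lem}

\begin{proof}
We use induction on the number of edges. If there are none, then $G$ has no vertices, as otherwise $\cI(G)$ would be a simplex, and we take $M=\emptyset$. Otherwise choose an edge $uv$, and let $G'=G-(N(u)\cup N(v))$. Lemma~\ref{lem:attach} with $X=\{u,v\}$ gives
\[
\eta(\cI(G))\ge\min\{\eta(\cI(G-uv)),\ \eta(\cI(G'))+1\}.
\]
If the first term attains the minimum, we use the set $M$ given by induction for $G-uv$. If the second does, we add $uv$ to the set given for $G'$.
\end{proof}

Now suppose that each vertex $v$ has a \emph{level} $\ell(v)\in\{0,1,2,\dots\}$, and that we are given nonnegative real \emph{budgets} $b_0,b_1,\dots$. A set $X\subseteq V$ is \emph{$j$-cheap} if
\[
|\{v\in X:\ell(v)>i\}|\le b_i\qquad\text{for all } i\ge j,
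\]
and it is \emph{cheap} if it is $0$-cheap. Subsets of $j$-cheap sets are $j$-cheap.

A \emph{$j$-obstruction} is a triple $(S,X,M)$, where $S\subseteq[n]$, $X\subseteq V_S$ and $M$ is a set of edges of $H[V_S]$, with the following properties.
\begin{enumerate}[(O1)]
\item The set $X$ is $(j+1)$-cheap, all its vertices have level greater than $j$, and $|X|>b_j$.
\item All vertices of $V(M)$ have level at most $j$.
\item $|X|+|M|\le|S|$.
\item The set $X\cup V(M)$ dominates all vertices of $V_S$ of level at most $j$.
\end{enumerate}
What matters in (O3) is that one vertex of $X$ counts for as much as one edge of $M$.

\begin{lem}\label{lem:cheap}
Suppose that there is no nonempty $S\subseteq[n]$ for which $V_S$ is dominated by the ends of fewer than $|S|$ edges of $H[V_S]$. Suppose also that there is no $j$-obstruction for any $j\ge0$. Then $H$ has a cheap independent transversal.
\end{lem}

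\begin{proof}
Fix a nonempty $S\subseteq[n]$, and let $\cC_j$ be the complex of $j$-cheap independent subsets of $V_S$. Then $\cC_0\subseteq\cC_1\subseteq\cdots$. By Theorem~\ref{thm:hall}, applied to the complex of all cheap independent sets, it is enough to prove that $\eta(\cC_0)\ge|S|$.

We prove that $\eta(\cC_j)\ge|S|$ by downward induction on $j$. If $j$ is at least the largest level, then $\cC_j=\cI(H[V_S])$, and the bound follows from the first hypothesis and Lemma~\ref{lem:dom}. So assume that $\eta(\cC_{j+1})\ge|S|$.

Call a set $X\subseteq V_S$ \emph{excessive} if it is independent and satisfies (O1). For such a set, let $H_X$ be the subgraph of $H$ induced by the vertices of $V_S\setminus N(X)$ of level at most $j$. Whether a set is $j$-cheap, or $(j+1)$-cheap, depends only on its vertices of level greater than $j$. Hence the faces in $\cC_{j+1}\setminus\cC_j$ are exactly the sets $X\cup Y$ with $X$ excessive and $Y\in\cI(H_X)$, and each has just one such representation.

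Starting from $\cC_j$, go through the excessive sets $X$ in order of nondecreasing size, and add all faces $X\cup Y$ with $Y\in\cI(H_X)$. After each step we have a complex. Indeed, consider a subset of $X\cup Y$, and let $X'$ be its intersection with $X$. If $X'=X$, then the subset is added in the same step. If $X'\ne X$ and $|X'|>b_j$, then $X'$ is excessive and the subset was added earlier. If $|X'|\le b_j$, then the subset lies in $\cC_j$.

The process ends at $\cC_{j+1}$. Applying Lemma~\ref{lem:attach} at each step, we find that
\[
\eta(\cC_j)\ge\min\Bigl\{\eta(\cC_{j+1}),\ \min_{X\text{ excessive}}\bigl(\eta(\cI(H_X))+|X|-1\bigr)\Bigr\}.
\]
If the right-hand side were less than $|S|$, then some excessive $X$ would satisfy $\eta(\cI(H_X))\le|S|-|X|$. By Lemma~\ref{lem:dom}, there would be a set $M$ of at most $|S|-|X|$ edges of $H_X$ whose ends dominate $V(H_X)$. Every other vertex of $V_S$ of level at most $j$ lies in $N(X)$. So $(S,X,M)$ would be a $j$-obstruction, a contradiction.
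\end{proof}

\section{Abundance at the threshold}\label{sec:count}

In this section, we prove Theorem~\ref{thm:weighted} and deduce Theorems~\ref{thm:main} and~\ref{thm:bip}.

Let $x$, $\delta$ and $R$ be as in Theorem~\ref{thm:weighted}. Note that $x(V)=n$ and $R\ge10$. For $j\ge0$, put
\[
R_j=4^jR\qquad\text{and}\qquad b_j=\frac{n}{2^{j+1}}.
\]
Let $(\xi_v)_{v\in V}$ be independent exponential random variables, where $\xi_v$ has rate $x_v$, and let $\ell(v)$ be the least $j\ge0$ with $\xi_v\le R_j$. For all $l>j\ge0$ we have
\begin{equation}\label{eq:levels}
\Prob(\ell(v)\le j)\le x_vR_j,\qquad
\Prob(\ell(v)>j)=e^{-x_vR_j},\qquad
\Prob(\ell(v)=l)\le x_vR_l\,e^{-x_vR_j}.
\end{equation}
The last bound holds because $\Prob(R_j<\xi_v\le R_l)=e^{-x_vR_j}\bigl(1-e^{-x_v(R_l-R_j)}\bigr)$.

We will twice need the following estimate, in which the sum is over nonnegative integers $e_1,\dots,e_m$ and $s\ge0$ is real:
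\begin{equation}\label{eq:sum}
\sum_{e_1+\dots+e_m\le s}4^{e_1+\dots+e_m}
\le 8^s\sum_{e_1,\dots,e_m}2^{-(e_1+\dots+e_m)}=8^s2^m.
\end{equation}

\begin{prop}\label{prop:random}
With probability at least $1-1/(3^n-1)\ge1/2$, the graph $H$ has a cheap independent transversal.
\end{prop}

\begin{proof}
The ends of fewer than $|S|$ edges dominate a set of weight less than $|S|=x(V_S)$, so the first hypothesis of Lemma~\ref{lem:cheap} holds. Let $E_j$ be the event that there is a $j$-obstruction. It is enough to prove that $\Prob(E_j)\le3^{-(j+1)n}$ for each $j\ge0$.

Fix $j$. Consider a set $S\subseteq[n]$ and disjoint sets $X,W\subseteq V_S$ such that $|X|>b_j$ and $W=V(M)$ for some set $M$ of edges with $|X|+|M|\le|S|$. By (O1)--(O3), every $j$-obstruction gives rise to such a triple $(S,X,W)$. Note that
\begin{equation}\label{eq:size}
|W|+2|X|\le2n.
\end{equation}
Let $U=V_S\setminus N(X\cup W)$. Each edge of $M$ dominates weight at most $1$, and each vertex of $X$ dominates weight at most $1-\delta$. Therefore
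\begin{equation}\label{eq:left}
x(U)\ge|S|-|M|-(1-\delta)|X|\ge\delta|X|\ge\delta b_j.
\end{equation}
Also $U\cap W=\emptyset$, since every vertex of $W$ has a neighbour in $W$.

Suppose that $(S,X,W)$ comes from a $j$-obstruction. Then every vertex of $W$ has level at most $j$, by (O2), and every vertex of $U$ has level greater than $j$, by (O4). By (O1), the vertices $v\in X$ have levels $j+1+e_v$ for some integers $e_v\ge0$ with
\[
\sum_{v\in X}e_v=\sum_{i\ge j+1}|\{v\in X:\ell(v)>i\}|\le\sum_{i\ge j+1}b_i\le\frac n2.
\]
For fixed values of the $e_v$, independence and~\eqref{eq:levels} bound the probability of all this by
\[
\prod_{v\in W}(x_vR_j)\cdot\prod_{v\in X}\bigl(x_v4^{1+e_v}R_j\bigr)\cdot e^{-R_jx(U)}.
\]
Here the vertices of $X\cap U$ are covered by the third bound in~\eqref{eq:levels}.

We now sum over the $e_v$ by means of~\eqref{eq:sum}, and use~\eqref{eq:size}, \eqref{eq:left} and $8R_j\le R_j^2$. The probability that $(S,X,W)$ comes from a $j$-obstruction is then at most
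\[
8^{n/2}R_j^{|W|}(8R_j)^{|X|}e^{-R_jx(U)}\prod_{v\in W\cup X}x_v
\le 8^{n/2}R_j^{2n}e^{-\delta R_jb_j}\prod_{v\in W}x_v\prod_{v\in X}x_v.
\]
There are at most $2^n$ choices for $S$, and
\[
\sum_{Y\subseteq V}\prod_{v\in Y}x_v=\prod_{v\in V}(1+x_v)\le e^n.
\]
Put $q=e^{-\delta R/2}$. Since $2\sqrt8\,e^2<42$ and $R_jb_j=2^{j-1}Rn$, we obtain
\[
\Prob(E_j)\le\bigl(42R^2\,16^j\,q^{2^j}\bigr)^n\le\bigl(42R^2q\,(16q)^j\bigr)^n,
\]
where the second inequality uses $2^j\ge j+1$. The assumption on $R$ says that $q\le e^{-5}R^{-2}$. So both $42R^2q$ and $16q$ are less than $1/3$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $Z(H)$ be the sum in the statement. The levels of the vertices of a cheap set add up to at most $\sum_jb_j=n$. By~\eqref{eq:levels} we have $\Prob(\ell(v)=l)\le x_v4^lR$ for all $l\ge0$. Hence, by~\eqref{eq:sum}, a fixed transversal $T$ is cheap with probability at most
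\[
8^n2^nR^n\prod_{v\in T}x_v.
\]
Summing over all ITs and using Proposition~\ref{prop:random} gives $(16R)^nZ(H)\ge1/2$.

The disjoint union of $m$ copies of $H$ also satisfies the hypotheses, and it has $mn$ parts. So $(16R)^{mn}Z(H)^m\ge1/2$ for every $m$. Taking $m$-th roots and letting $m\to\infty$ completes the proof.
\end{proof}

In both applications we take $x_v=1/|V_i|$ for $v\in V_i$, so that $Z(H)=\rho(H)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every neighbourhood has weight at most $1/2$. So Theorem~\ref{thm:weighted} applies with $\delta=1/2$ and $R=60$, since $4\ln60+10<30$. It gives $\rho(H)\ge960^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
The neighbourhood of a vertex of $A_H$ has weight at most $D_A/k_B$, and that of a vertex of $B_H$ has weight at most $D_B/k_A$. By~\eqref{eq:precise}, the hypotheses of Theorem~\ref{thm:weighted} on $x$ hold with the given $\delta$, and $\delta\le1/2$. Put $t=\ln(2/\delta)\ge\ln4$ and $R=30t/\delta$. Then
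\[
4\ln R+10\le4\ln30+8t+10\le30t=\delta R,
\]
so $\rho(H)\ge(\delta/(480t))^n$.
\end{proof}

\section{Sharpness in the extremal setting}\label{sec:sharp}

In this section, we prove Theorem~\ref{thm:sharp}. We assume throughout that every component of $H$ is a complete bipartite graph or a single vertex, and we call the components with at least one edge \emph{blocks}. The two sides of a block $K$ are denoted by $A_K$ and $B_K$. We identify each transversal with its indicator vector.

Let $\cP$ be the polytope of all $x\in\mathbb{R}_{\ge0}^V$ with $x(V_i)=1$ for every $i$ and $x(K)\le1$ for every block $K$. Each vertex of $H$ lies in one part and in at most one block, so the constraint matrix is totally unimodular. The vertices of $\cP$ are therefore the transversals that meet each block at most once, and these are independent. So for $x\in\cP$ we may define $h(x)$ to be the largest entropy, in natural logarithms, of a random IT $T$ with $\E T=x$. The number of ITs is at least $e^{h(x)}$.

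For $x\in\cP$, write $a_K=x(A_K)$, $b_K=x(B_K)$ and $m_K=a_K+b_K$, and define
\[
F(x)=\sum_{v\in V}x_v\ln\frac1{x_v}-\sum_K\left(a_K\ln\frac{m_K}{a_K}+b_K\ln\frac{m_K}{b_K}\right),
\]
where terms with a zero coefficient are read as zero.

\begin{prop}\label{prop:entropy}
For every $x\in\cP$ we have $h(x)\ge F(x)$.
\end{prop}

\begin{proof}
Fix $0<\theta<1$. We prove that $h\ge\theta F$ on $\cP$ by induction on $|V|$, and the result follows on letting $\theta\to1$. The function $h$ is concave, and hence lower semicontinuous on the polytope $\cP$ (see~\cite[Theorem~10.2]{Roc70}). So, if $\cP$ is nonempty, $h-\theta F$ attains its minimum at some $x\in\cP$. Suppose for a contradiction that this minimum is negative.

If $x_v=0$ for some $v$, then deleting $v$ leaves a graph of the same kind and changes neither $h(x)$ nor $F(x)$, contrary to the induction hypothesis. So all coordinates of $x$ are positive. Moreover, $x$ is not a vertex of $\cP$, since $F$ vanishes at the vertices.

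Let $\kappa$ be the number of blocks. Let $Y$ be the space of all $y\in\mathbb{R}^V$ with $y(V_i)=0$ for every $i$, and with $y(K)=0$ for every block $K$ such that $m_K=1$. For $y\in Y$ and small $t$, both points $x\pm ty$ lie in $\cP$. Since $x$ is not a vertex,
\begin{equation}\label{eq:dim}
\dim Y\ge\max\{1,\ |V|-n-\kappa\}.
\end{equation}

Let $T$ be a random IT with $\E T=x$ and entropy $h(x)$, and let $\Gamma$ be its covariance matrix. Let $Q$ be minus the Hessian of $F$ at $x$, so that
\[
y^{\mathsf T}Qy=\sum_{v\in V}\frac{y_v^2}{x_v}-\sum_K\left(\frac{y(A_K)^2}{a_K}+\frac{y(B_K)^2}{b_K}-\frac{y(K)^2}{m_K}\right).
\]
By the Cauchy--Schwarz inequality on each side of each block, $Q$ is positive semidefinite. We will bound $\tr(Q\Gamma)$ in two incompatible ways.

\paragraph{An upper bound.}
For a block $K$, let $\alpha=|T\cap A_K|$ and $\beta=|T\cap B_K|$. Then $\alpha\beta=0$, because $T$ is independent. Also $\E\alpha^2\ge\E\alpha=a_K$ and $\E\beta^2\ge\E\beta=b_K$. Hence
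\[
\frac{\Var\alpha}{a_K}+\frac{\Var\beta}{b_K}-\frac{\Var(\alpha+\beta)}{m_K}
=\frac{b_K}{m_K}\cdot\frac{\E\alpha^2}{a_K}+\frac{a_K}{m_K}\cdot\frac{\E\beta^2}{b_K}\ge1.
\]
As $\sum_v\Gamma_{vv}/x_v=\sum_v(1-x_v)=|V|-n$, it follows from~\eqref{eq:dim} that
\begin{equation}\label{eq:upper}
\tr(Q\Gamma)=\E\bigl[(T-x)^{\mathsf T}Q(T-x)\bigr]\le|V|-n-\kappa\le\dim Y.
\end{equation}

\paragraph{A lower bound.}
Consider the convex hull of all ITs, and its smallest face containing $x$. Let $\cF$ be the set of ITs on this face. For every point $x'$ of the face and every $g\in\mathbb{R}^V$, Gibbs' inequality gives
\[
h(x')\le\ln\sum_{T'\in\cF}e^{g\cdot T'}-g\cdot x'.
\]
Since $x$ lies in the relative interior of the face, there is some $\lambda\in\mathbb{R}^V$ such that equality holds for $x'=x$ and $g=\lambda$, and the law of $T$ is proportional to $e^{\lambda\cdot T'}$ on $\cF$. This is the standard duality for maximum entropy; see~\cite[Chapter~3]{WaJo08}.

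Let $y\in Y$ and $f\in\mathbb{R}^V$. For small $t$, the points $x\pm ty$ lie on the same face. Taking $x'=x\pm ty$ and $g=\lambda\pm tf$, we get
\[
h(x\pm ty)\le h(x)\mp t\,\lambda\cdot y-t^2f\cdot y+\ln\E e^{\pm tf\cdot(T-x)}.
\]
Adding the two inequalities gives
\[
h(x+ty)+h(x-ty)\le2h(x)-t^2\bigl(2f\cdot y-f^{\mathsf T}\Gamma f\bigr)+O(t^3).
\]
On the other hand, $F(x+ty)+F(x-ty)=2F(x)-t^2y^{\mathsf T}Qy+O(t^3)$. Since $x$ minimises $h-\theta F$, we conclude that
\[
2f\cdot y-f^{\mathsf T}\Gamma f\le\theta\,y^{\mathsf T}Qy
\qquad\text{for all } y\in Y \text{ and } f\in\mathbb{R}^V.
\]

Taking $f$ to be a small positive multiple of $y$ shows that $y^{\mathsf T}Qy>0$ for all nonzero $y\in Y$. So the space $Q^{1/2}Y$ has the same dimension as $Y$. Taking $f=\theta Qy$ shows that $y^{\mathsf T}Q\Gamma Qy\ge\theta^{-1}y^{\mathsf T}Qy$. In other words, the positive semidefinite matrix $G=Q^{1/2}\Gamma Q^{1/2}$ satisfies $z^{\mathsf T}Gz\ge\theta^{-1}\|z\|^2$ for all $z\in Q^{1/2}Y$. Therefore
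\[
\tr(Q\Gamma)=\tr G\ge\theta^{-1}\dim Y>\dim Y,
\]
which contradicts~\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $p,q>0$ and $p+q\le1$, then the inequality $\ln z\le z-1$ gives
\begin{equation}\label{eq:gibbs}
a_K\ln\frac{m_K}{a_K}+b_K\ln\frac{m_K}{b_K}\le a_K\ln\frac1p+b_K\ln\frac1q.
\end{equation}

For (i), let $x_v=1/|V_i|$ for $v\in V_i$. Each block has at most $2D$ vertices, so $x\in\cP$. By~\eqref{eq:gibbs} with $p=q=1/2$, we have $F(x)\ge\sum_i\ln|V_i|-n\ln2$. Proposition~\ref{prop:entropy} now gives $\rho(H)\ge2^{-n}$.

For (ii), delete vertices so that the parts have size exactly $k_A$ or $k_B$, and let $x$ be $1/k_A$ on $A_H$ and $1/k_B$ on $B_H$. Name the sides of each block so that $A_K\subseteq A_H$, and put $p=D_B/k_A$ and $q=D_A/k_B$. Then $a_K\le p$ and $b_K\le q$, so $x\in\cP$ by~\eqref{eq:precise}. Since $\sum_Ka_K\le n_A$ and $\sum_Kb_K\le n_B$, inequality~\eqref{eq:gibbs} gives
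\[
F(x)\ge n_A\ln(pk_A)+n_B\ln(qk_B)=n_A\ln D_B+n_B\ln D_A.
\]
Proposition~\ref{prop:entropy} completes the proof.
\end{proof}

\end{document}
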